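\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb, amsmath}

\newcommand\B{\mathbb B}
\newcommand\T{\mathbb T}
\newcommand\nz{M^{\bullet}}
\newcommand\op{\mathrm{op}}

\DeclareMathOperator\row{Row}
\DeclareMathOperator\col{Col}
\DeclareMathOperator\mx{M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title{Exact group and semigroup semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{semirings; exactness; FP-injectivity; group semirings; semigroup semirings; tropical semiring}
\subjclass[2020]{16Y60, 16S34, 20M25}

\begin{abstract}
Wilding, Johnson and Kambites proved that exactness, a separation property of
semirings, passes to matrix semirings and to group semirings of finite groups.
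We determine all exact group semirings: $S\Gamma$ is exact if and only if $S$ is
exact and either $\Gamma$ is locally finite or $S$ is zerosumfree. More generally,
we characterise the exact contracted semigroup semirings over every zerosumfree
semiring, and we identify the semigroups with zero that preserve exactness for
all choices of coefficients. The same methods show that the semiring of subsets
of a monoid is exact only if the monoid is a group, which answers a question of
Wilding.
\end{abstract}

\maketitle

\section{Introduction}
Linear algebra over a \textit{semiring} has to manage without subtraction, and
few classical theorems remain true in this generality. One that often survives is
a separation principle: if a vector lies outside the row space of a matrix, then
it distinguishes two column vectors that the matrix does not. Wilding, Johnson and
Kambites \cite{WJK} called a semiring \textit{exact} if it obeys this principle and
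its dual. Fields are exact, and so are the Boolean and tropical semirings. For
rings the notion coincides with two-sided FP-injectivity (see \cite{JN,Shitov16}).

A principal result of \cite{WJK} is that if $S$ is exact then so are the matrix
semirings $\mx_n(S)$ and the group semirings $S\Gamma$ of finite groups $\Gamma$
\cite[Corollary~5.2 and Theorem~5.3]{WJK}. The theorem extends routinely to locally
finite groups, and for rings it extends no further: Garkusha
\cite[Theorem~3.2]{Garkusha} and later Shitov \cite{Shitov14} showed that a group
ring $R\Gamma$ is exact precisely when $R$ is exact and $\Gamma$ is locally finite.
Johnson and Nam \cite{JN} proved that exactness of semirings is Morita invariant,
and that the semigroup ring of a locally finite inverse monoid over an exact ring
is exact.

Away from rings the answer turns out to be different. Recall that $S$ is
\textit{zerosumfree} if $a+b=0$ forces $a=b=0$. We prove
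(Theorem~\ref{thm_group}) that, for every semiring $S$ with zero and every group
$\Gamma$,
\begin{quote}
\textit{$S\Gamma$ is exact if and only if $S$ is exact and either $\Gamma$ is
locally finite or $S$ is zerosumfree.}
\end{quote}
For instance, the semiring of tropical Laurent polynomials is exact, although no
ring of Laurent polynomials is. The theorem cannot be obtained by splitting $S$
into a ring and an idempotent semiring, since exact semirings need not split in
this way (see \cite[Example~4.16 and Theorem~4.18]{AIKN} and
\cite[Section~5]{Shitov16}).

Matrix semirings and group semirings are both \textit{contracted semigroup
semirings} $S[M]$, where $M$ is a semigroup with zero, so one would like to know
which semigroups can take the place of groups and matrix units. We give four
elementary conditions on $M$, and call $M$ \textit{admissible} if they hold on both
sides. If $S$ is zerosumfree, or if $M$ is finite and $S$ is not a ring, then
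$S[M]$ is exact if and only if $S$ is exact and $M$ is admissible
(Corollary~\ref{cor_criterion}). Moreover, $S[M]$ is exact for \textit{every} exact
$S$ if and only if $M$ is admissible and the components of its Cayley graphs are
finite (Theorem~\ref{thm_universal}). The closest precedent we know is Novikov's
characterisation \cite{Novikov} of the finite $0$-cancellative semigroups whose
contracted algebra over a field is quasi-Frobenius. There cancellation is a
hypothesis, whereas over any semiring other than a ring it is a consequence of
exactness.

The argument that produces cancellation also settles a question of Wilding
\cite{Wilding}, to which Shitov drew attention in \cite[Section~5]{Shitov16}. The
semiring of all subsets of a group is exact, and the question is whether any other
monoid has this property. We show that none has (Theorem~\ref{thm_power}).

Seven sections follow. Section~\ref{sec_prelim} fixes terminology.
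Section~\ref{sec_sep} shows that separating vectors can be made to agree in
prescribed positions, which is the key to both directions of our results.
Section~\ref{sec_adm} introduces admissible semigroups, and
Section~\ref{sec_semigroup} relates admissibility to exactness.
Section~\ref{sec_group} deduces the classification of exact group semirings and
answers Wilding's question. Section~\ref{sec_universal} determines the semigroups
that always preserve exactness. The cases that we leave undecided are described in
Section~\ref{sec_remarks}.

\section{Preliminaries}
\label{sec_prelim}
For us a \textit{semiring} is a commutative monoid $(S,+,0)$ with at least two
elements, together with an associative multiplication that distributes over
addition on both sides and has $0$ as an absorbing element. As in \cite{WJK}, we
ask only for \textit{local identities}: for each finite $L\subseteq S$ there must
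be some $\iota\in S$ with $\iota a=a\iota=a$ for all $a\in L$. In \cite{WJK} the
zero is also allowed to be local, but we need a global zero in order to speak of
finitely supported functions.

Let $V(S)$ be the set of elements of $S$ that have an additive inverse. It is an
additive group and is closed under multiplication by $S$ on either side. Thus $S$
is a \textit{ring} if $V(S)=S$, and is \textit{zerosumfree} if $V(S)=\{0\}$.

For $A\in S^{m\times n}$ we put $\row(A)=\{uA:u\in S^{1\times m}\}$ and
$\col(A)=\{Av:v\in S^{n\times1}\}$. We say that $v,v'\in S^{n\times1}$
\textit{separate} $x\in S^{1\times n}$ from $A$ if $Av=Av'$ and $xv\neq xv'$.

\begin{definition}[{\cite[Definition~3.1]{WJK}}]
A semiring $S$ is \textit{exact} if every matrix $A\in S^{m\times n}$ has the
following two properties.
\begin{enumerate}
\item[(E1)] Each $x\in S^{1\times n}\setminus\row(A)$ is separated from $A$ by some
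pair of vectors.
\item[(E2)] For each $y\in S^{m\times1}\setminus\col(A)$ there are
$u,u'\in S^{1\times m}$ such that $uA=u'A$ and $uy\neq u'y$.
\end{enumerate}
\end{definition}

By transposition, (E2) for $S$ is the same as (E1) for the opposite semiring
$S^\op$. Working in one coordinate at a time shows that a direct product of two
exact semirings is exact. Every semifield with $1+1=1$ is exact
\cite[Theorem~1.1]{Shitov16}. This applies to the Boolean semiring $\B$ and the
tropical semiring $\T=(\mathbb R\cup\{-\infty\},\max,+)$, both of which are
zerosumfree.

Throughout, $M$ denotes a semigroup with a zero element $\theta$, and we assume that
$\nz=M\setminus\{\theta\}$ is non-empty. The \textit{contracted semigroup semiring}
$S[M]$ consists of the finitely supported functions $f\colon\nz\to S$, written as
sums $f=\sum f(g)g$. They are added pointwise and multiplied by the rule
$(sg)(s'h)=(ss')(gh)$, where $s\theta$ is read as $0$. The same notation
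$A=\sum A(g)g$ applies to a matrix over $S[M]$, whose coefficients $A(g)$ are
matrices over $S$. Elements $s\in S$ and $h\in M$ act on $S[M]$ by
$sf=\sum(sf(g))g$ and $hf=\sum f(g)(hg)$.

For some $M$ the structure $S[M]$ lacks local identities, and the statement that
$S[M]$ is exact includes the assertion that it has them. Since
$S[M]^\op\cong S^\op[M^\op]$, each of our arguments has a left-right dual.

If $N$ is any semigroup then $N^0$ denotes $N$ with a new zero adjoined, and
$SN=S[N^0]$ is the ordinary \textit{semigroup semiring}. When $N$ is a group it is
the \textit{group semiring}. A group is \textit{locally finite} if all of its
finitely generated subgroups are finite.

\section{Separation with prescribed agreement}
\label{sec_sep}
Condition (E1) says nothing about the positions in which two separating vectors
differ. We can gain control of these positions by adding rows to the matrix.

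\begin{proposition}
\label{prop_agree}
Let $S$ be an exact semiring, $A\in S^{m\times n}$, $x\in S^{1\times n}$ and
$J\subseteq\{1,\dotsc,n\}$. Suppose that $xv=xv'$ whenever $Av=Av'$ and
$v_j=v'_j$ for all $j\in J$. Then $x=uA+r$ for some $u\in S^{1\times m}$ and some
$r\in S^{1\times n}$ with $r_j=0$ for all $j\notin J$.
\begin{proof}
Let $\iota$ be a local identity for the entries of $A$ and $x$. Form $A'$ by
appending to $A$, for each $j\in J$, a row with $\iota$ in position $j$ and $0$
elsewhere. If $A'v=A'v'$ then $\iota v$ and $\iota v'$ agree on $J$, and
$A(\iota v)=Av=Av'=A(\iota v')$. The hypothesis therefore gives
$xv=x(\iota v)=x(\iota v')=xv'$. Hence $x\in\row(A')$ by (E1), and every element of
$\row(A')$ has the required form.
\end{proof}
\end{proposition}

\begin{corollary}
\label{cor_support}
Let $S$ be an exact zerosumfree semiring, $A\in S^{m\times n}$ and
$x\in S^{1\times n}\setminus\row(A)$. Then $x$ is separated from $A$ by vectors
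$v,v'$ such that $v_j=v'_j$ whenever $x_j=0$.
\begin{proof}
If not, Proposition~\ref{prop_agree} applies with $J=\{j:x_j=0\}$ and gives
$x=uA+r$. For $j\in J$ we have $(uA)_j+r_j=0$, so $r_j=0$. Thus $r=0$ and
$x\in\row(A)$, a contradiction.
\end{proof}
\end{corollary}

For idempotent semifields, the separating vectors constructed by Shitov in
\cite[Section~4]{Shitov16} already have this form. A matrix containing a unit row
is also the device used in \cite[Corollary~2.2]{Shitov16} to show that $1+1+e=1$
is solvable in an exact semiring with identity.

\section{Admissible semigroups}
\label{sec_adm}
In this section we describe the semigroups that appear in our criteria, and we
construct the elements from which separating vectors will be built.

\begin{definition}
\label{def_adm}
A semigroup with zero $M$ is \textit{admissible} if both $M$ and $M^\op$ satisfy
the following conditions for all elements $g,h,y,z,a$.
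\begin{enumerate}
\item[(A1)] $g\in Mg$.
\item[(A2)] If $ya=za\neq\theta$ then $y=z$.
\item[(A3)] If $g\notin Mh$ then there is some $b\in M$ with $hb=\theta$ and
$gb\neq\theta$.
\item[(A4)] If $g$ and $h$ are non-zero elements of $yM$ then
$gM\cap hM\neq\{\theta\}$.
\end{enumerate}
\end{definition}

A semigroup satisfying (A2) and its dual is called \textit{$0$-cancellative}, and we
refer to the use of either condition as \textit{cancellation}. Condition (A3) says
that principal left ideals are annihilators. It is a weak form of the condition
defining Schwarz's dual semigroups \cite{Schwarz}. Condition (A4) is an Ore
condition.

\begin{proposition}
\label{prop_local}
Suppose that $M$ is $0$-cancellative and satisfies (A1) and its dual. Then for each
$g\in\nz$ there is a unique $\ell(g)\in M$ with $\ell(g)g=g$. This element is
idempotent, and $fg=\theta$ for every other idempotent $f$. If $gh\neq\theta$ then
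\begin{equation}
\label{eq_ell}
\ell(gh)=\ell(g)\qquad\text{and}\qquad g\ell(h)=g.
\end{equation}
Furthermore, $S[M]$ has local identities for every semiring $S$.
\begin{proof}
The element $e=\ell(g)$ exists by (A1) and is unique by cancellation. Since
$e^2g=g$, uniqueness gives $e^2=e$. If $f$ is an idempotent with $fg\neq\theta$
then cancelling $f$ from $f(fg)=fg$ gives $fg=g$, so $f=e$. The equations
\eqref{eq_ell} follow from $\ell(g)gh=gh$ and $g\ell(h)h=gh$.

The dual statements hold for right identities. Given finitely many elements of
$S[M]$, let $E$ consist of the left and right identities of the members of their
supports, and let $s\in S$ be a local identity for their coefficients. Then
$\sum_{e\in E}se$ is a local identity for the given elements.
\end{proof}
\end{proposition}

The next result provides a substitute for inversion in a group.

\begin{proposition}
\label{prop_complement}
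Let $M$ be admissible, let $F\subseteq M$ be finite, and let $G\subseteq\nz$ be a
non-empty finite set on which $\ell$ is constant. Then there are elements
$d\in\nz$ and $g^*\in\nz$, for $g\in G$, such that
\begin{enumerate}
\item[(i)] $gg^*=d$ for all $g\in G$; and
\item[(ii)] if $g\in G$ and $\alpha\in F$ satisfy $\alpha g^*\neq\theta$ then
$g\in M\alpha$.
\end{enumerate}
\begin{proof}
Let $e$ be the value of $\ell$ on $G$. The elements of $G$ and all their right
multiples lie in $eM$, so repeated use of (A4) gives a non-zero
$d\in\bigcap_{g\in G}gM$. Hence we can satisfy (i).

Suppose that (ii) fails for a pair $(g,\alpha)$. Then $d\notin M\alpha g^*$,
because $gg^*=z\alpha g^*$ would give $g=z\alpha$ by cancellation. By (A3) there is
some $b$ with $\alpha g^*b=\theta$ and $db\neq\theta$. Replace $d$ by $db$, and
$h^*$ by $h^*b$ for every $h\in G$. Then (i) still holds, (ii) now holds for
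$(g,\alpha)$, and (ii) continues to hold for every pair for which it held before.
After finitely many such steps (ii) holds for all pairs.
\end{proof}
\end{proposition}

For finite monoids admissibility takes a simple form.

\begin{proposition}
\label{prop_delta}
Let $M$ be a $0$-cancellative monoid with zero. If there is some $\delta\in\nz$
with $\delta\in gM\cap Mg$ for all $g\in\nz$ then $M$ is admissible. The converse
holds if $M$ is finite.
\begin{proof}
Suppose that $\delta$ exists. By symmetry it is enough to check the conditions for
$M$, and only (A3) is not immediate. Let $g\notin Mh$. Then $g\neq\theta$, so
$gb=\delta$ for some $b$. If $hb\neq\theta$ then $\delta=zhb$ for some $z$, and
cancellation gives $g=zh$, which is false. Hence $hb=\theta$.

Now let $M$ be finite and admissible, and apply
Proposition~\ref{prop_complement} with $G=\nz$. The map $g\mapsto g^*$ is injective
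by cancellation, so it permutes $\nz$. Therefore $d$ is both a right and a left
multiple of every element of $\nz$.
\end{proof}
\end{proposition}

Given a finite set $F\subseteq\nz$, let $C(F)$ be the undirected graph on $\nz$
in which $g$ is joined to $g\alpha$ whenever $\alpha\in F$ and
$g\alpha\neq\theta$. This is the right Cayley graph with the vertex $\theta$
deleted.

\begin{definition}
We say that $M$ has \textit{finite components} if, for every finite
$F\subseteq\nz$, all connected components of $C(F)$ and of the corresponding graph
for $M^\op$ are finite.
\end{definition}

\begin{example}
\label{ex_adm}
\upshape
If $\Gamma$ is a group then $\Gamma^0$ is admissible, by
Proposition~\ref{prop_delta} with $\delta=1$. The components of $C(F)$ are the
cosets $g\langle F\rangle$, so $\Gamma^0$ has finite components if and only if
$\Gamma$ is locally finite.

The matrix units $e_{ij}$, for $1\leq i,j\leq n$, together with $\theta$ form a
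finite admissible semigroup $M$ with $S[M]\cong\mx_n(S)$. If $g=e_{ij}$ then we can
take $b=e_{jj}$ in (A3), and $e_{ii}$ is a common right multiple in (A4).

The monoid $\{1,t,\dotsc,t^k,\theta\}$ with $t^{k+1}=\theta$ is admissible, with
$\delta=t^k$. It gives the semirings of truncated polynomials.
\end{example}

\section{Exact semigroup semirings}
\label{sec_semigroup}
We first give sufficient conditions for $S[M]$ to be exact. The idea is to cut a
linear system over $S[M]$ down to a finite system over $S$. A separating pair for
the finite system may fail to satisfy the equations that were cut off, and
Corollary~\ref{cor_support} is what prevents this.

\begin{theorem}
\label{thm_sufficient}
Let $S$ be an exact semiring and $M$ be an admissible semigroup. If $S$ is
zerosumfree, or if $M$ has finite components, then $S[M]$ is exact.
\begin{proof}
By Proposition~\ref{prop_local}, $S[M]$ has local identities. The hypotheses are
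left-right symmetric, so it suffices to verify (E1). Let $A\in S[M]^{m\times n}$
and $x\in S[M]^{1\times n}\setminus\row(A)$.

By Proposition~\ref{prop_local} again, $x$ is the sum of finitely many vectors
$ex$ with $e$ idempotent, where $ex$ consists of the terms $x(g)g$ with
$\ell(g)=e$. One of these vectors lies outside $\row(A)$, and any pair that
separates it from $A$ also separates $x$ from $A$. We may therefore assume that
$\ell$ takes a constant value $e$ on the support $X$ of $x$. Note that
$X\neq\emptyset$ because $0\in\row(A)$.

Let $F$ be the union of $X$ and the support of $A$. If $S$ is zerosumfree then put
$P=X$. Otherwise let $P$ be the union of the components of $C(F)$ that meet $X$.
In both cases $P$ is finite. Define
\begin{equation}
Y=\{y\in M:\text{$y\alpha\in P$ for some $\alpha\in F$}\},\qquad
G=P\cup\bigl(YF\setminus\{\theta\}\bigr).
\end{equation}
The set $Y$ contains $e$ and is finite by cancellation, so $G$ is finite. By
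\eqref{eq_ell}, $\ell$ takes the value $e$ on $P$, hence on $Y$, and hence on $G$.
If $S$ is not zerosumfree then $P$ is a union of components, so $Y\subseteq P$ and
$G=P$.

Let $B$ be the matrix over $S$ with block rows indexed by $Y$, block columns
indexed by $G$, and blocks
\begin{equation}
B_{y,g}=\sum_{\alpha\in F,\ y\alpha=g}A(\alpha)\in S^{m\times n}.
\end{equation}
Let $\xi$ be the row vector with blocks $x(g)$, for $g\in G$. For any vectors
$u_y\in S^{1\times m}$ we have
\begin{equation}
\Bigl(\sum_{y\in Y}u_yy\Bigr)A=\sum_{g\in G}\Bigl(\sum_{y\in Y}u_yB_{y,g}\Bigr)g,
\end{equation}
because $G$ contains every non-zero product $y\alpha$. As $X\subseteq G$ and
$x\notin\row(A)$, it follows that $\xi\notin\row(B)$. Since $S$ is exact, there are
vectors $w$ and $w'$, with blocks $w_g,w'_g\in S^{n\times1}$, such that
\begin{equation}
\label{eq_w}
Bw=Bw',\qquad\xi w\neq\xi w',\qquad
w_g=w'_g\ \text{ for all $g\in G\setminus P$}.
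\end{equation}
The last condition comes from Corollary~\ref{cor_support} if $S$ is zerosumfree,
and is vacuous otherwise.

Now take $d$ and the elements $g^*$ from Proposition~\ref{prop_complement}, and put
\begin{equation}
v=\sum_{g\in G}w_gg^*,\qquad v'=\sum_{g\in G}w'_gg^*.
\end{equation}
We claim that $v$ and $v'$ separate $x$ from $A$. By cancellation, $hg^*=d$ if and
only if $h=g$. Therefore $(xv)(d)=\xi w$ and $(xv')(d)=\xi w'$, so $xv\neq xv'$.

It remains to show that $(Av)(h)=(Av')(h)$ for each $h\in\nz$. We have
\begin{equation}
\label{eq_coefficient}
(Av)(h)=\sum_{(\alpha,g)\in F\times G,\ \alpha g^*=h}A(\alpha)w_g,
\end{equation}
and similarly for $v'$. If no pair $(\alpha,g)$ in this sum has $g\in P$ then the
two sums agree term by term, by \eqref{eq_w}. Suppose instead that
$h=\alpha_0g_0^*$ with $\alpha_0\in F$ and $g_0\in P$. By
Proposition~\ref{prop_complement}(ii) we can write $g_0=y\alpha_0$. Then $y\in Y$
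and $yh=g_0g_0^*=d$. For every $(\alpha,g)\in F\times G$, cancellation now gives
\begin{equation}
\alpha g^*=h\quad\Leftrightarrow\quad y\alpha g^*=d
\quad\Leftrightarrow\quad y\alpha=g.
\end{equation}
Thus \eqref{eq_coefficient} is the block of $Bw$ indexed by $y$, and $(Av')(h)$ is
the corresponding block of $Bw'$. These are equal by \eqref{eq_w}.
\end{proof}
\end{theorem}

We turn to necessary conditions.

\begin{theorem}
\label{thm_necessary}
Suppose that $S[M]$ is exact. Then $S$ is exact. If in addition $S$ is not a ring,
or $M$ is $0$-cancellative, then $M$ is admissible.
\begin{proof}
The hypotheses are left-right symmetric, so each property that we prove comes
together with its dual.

Let $A\in S^{m\times n}$ and $x\in S^{1\times n}\setminus\row(A)$, and fix
$g\in\nz$. If $xg=u(Ag)$ for some $u$ over $S[M]$ then comparing coefficients of
$g$ gives $x=\sum_{yg=g}u(y)A\in\row(A)$, which is false. Hence some pair $v,v'$
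over $S[M]$ separates $xg$ from $Ag$. Choose $h\in\nz$ at which the coefficients
of $(xg)v$ and $(xg)v'$ differ. Then $(gv)(h)$ and $(gv')(h)$ separate $x$ from
$A$. Thus $S$ is exact.

For the second claim fix a non-zero $c\in S$, chosen outside $V(S)$ if $S$ is not
a ring. If $g\in\nz$ then a local identity for $cg$ must have in its support an
element $e$ with $eg=g$. This proves (A1).

To prove (A2) we may assume that $c\notin V(S)$. Suppose that $ya=za=g\neq\theta$
with $y\neq z$. Choose $s\in S$ with $cs=c$, let $\iota\in S[M]$ be a local
identity for $sa$, $cy$ and $cz$, and put
\begin{equation}
A=\begin{bmatrix}sa&\iota&\iota\end{bmatrix},\qquad
x=\begin{bmatrix}cg&cy&cz\end{bmatrix}.
\end{equation}
We check the hypothesis of Proposition~\ref{prop_agree} for $J=\{2,3\}$. Let
$Av=Av'$ with $v_2=v'_2$ and $v_3=v'_3$. Put $p=(sa)v_1$ and $p'=(sa)v'_1$, and
write $\iota v_j=q_j+q_j^\circ$ for $j\in J$, where $q_j$ is supported inside $aM$
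and $q_j^\circ$ is supported outside $aM$. Since $p$ and $p'$ are supported inside
$aM$, restricting the equation $Av=Av'$ to $aM$ gives
\begin{equation}
\label{eq_restrict}
p+q_2+q_3=p'+q_2+q_3.
\end{equation}
We have $(cg)v_1=(cy)p$, and $(cz)q_3=(cy)q_3$ because $za=ya$. Therefore
\begin{equation}
xv=(cy)(p+q_2+q_3)+(cy)q_2^\circ+(cz)q_3^\circ.
\end{equation}
The same formula with $p'$ in place of $p$ gives $xv'$, so $xv=xv'$ by
\eqref{eq_restrict}. Proposition~\ref{prop_agree} now provides
$u,r_2,r_3\in S[M]$ with
\begin{equation}
u(sa)=cg,\qquad u\iota+r_2=cy,\qquad u\iota+r_3=cz.
\end{equation}
Each $h\in\nz$ differs from at least one of $y$ and $z$, so the last two equations
show that every coefficient of $u\iota$ lies in $V(S)$. The same is then true of
$(u\iota)(sa)=cg$, contrary to the choice of $c$. This proves (A2), and from now on
we may use cancellation and Proposition~\ref{prop_local}.

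For (A3), let $g\notin Mh$. Every left multiple of $ch$ is supported in $Mh$, so
$cg$ is not one of them. By (E1) there are $v,v'\in S[M]$ with $(ch)v=(ch)v'$ and
$(cg)v\neq(cg)v'$. The inequality implies that there is some $b$ with
$gb\neq\theta$ and $cv(b)\neq cv'(b)$. If $hb\neq\theta$ then, by cancellation,
$cv(b)$ and $cv'(b)$ are the coefficients of $hb$ in $(ch)v$ and $(ch)v'$, which
are equal. Hence $hb=\theta$.

For (A4), let $g$ and $h$ be non-zero elements of $yM$, so that
$\ell(g)=\ell(h)=e$, say. Suppose that $gM\cap hM=\{\theta\}$, and put
\begin{equation}
A=\begin{bmatrix}cg&ch\end{bmatrix},\qquad x=\begin{bmatrix}cg&0\end{bmatrix}.
\end{equation}
Then $xv$ is the restriction of $Av$ to $gM$, so no pair separates $x$ from $A$. By
(E1) there is some $u\in S[M]$ with $u(cg)=cg$ and $u(ch)=0$. Comparing
coefficients of $g$ in the first equation gives $u(e)c=c$, whereas comparing
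coefficients of $h$ in the second gives $u(e)c=0$. This contradiction proves (A4).
\end{proof}
\end{theorem}

A zerosumfree semiring is not a ring, so the two theorems combine as follows.

\begin{corollary}
\label{cor_criterion}
Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $S$ is zerosumfree.
\item[(ii)] $S$ is not a ring and $M$ has finite components.
\item[(iii)] $M$ is $0$-cancellative and has finite components.
\end{enumerate}
Then $S[M]$ is exact if and only if $S$ is exact and $M$ is admissible.
\end{corollary}

In particular, if $M$ is a finite monoid with zero and $S$ is an exact semiring
other than a ring, then Proposition~\ref{prop_delta} shows that $S[M]$ is exact
precisely when $M$ is $0$-cancellative and some non-zero element is a left and a
right multiple of all non-zero elements.

\section{Group semirings and power semirings}
\label{sec_group}
For groups we can give a criterion with no restriction on the coefficients. In its
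`only if' part we apply to $V(S)$ the augmentation ideal argument that is familiar
from group rings \cite{Connell,Garkusha,Shitov14}.

\begin{theorem}
\label{thm_group}
Let $S$ be a semiring and $\Gamma$ be a group. Then $S\Gamma$ is exact if and only
if $S$ is exact and either $\Gamma$ is locally finite or $S$ is zerosumfree.
\begin{proof}
The conditions are sufficient by Theorem~\ref{thm_sufficient} and
Example~\ref{ex_adm}, and exactness of $S$ is necessary by
Theorem~\ref{thm_necessary}. It remains to show that $S\Gamma$ is not exact if
there is a non-zero $r\in V(S)$ and an infinite subgroup
$H=\langle\gamma_1,\dotsc,\gamma_k\rangle$ of $\Gamma$.

Let $A\in(S\Gamma)^{k\times1}$ have entries $r1+(-r)\gamma_i$, where $1$ is the
identity of $\Gamma$, and let $x=r1$. Suppose that $Av=Av'$. The elements $rv$ and
$rv'$ have coefficients in the additive group $V(S)$, so we can form $z=rv-rv'$.
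The equation $Av=Av'$ says that $\gamma_iz=z$ for all $i$. The support of $z$ is
therefore a finite set invariant under left multiplication by $H$, and so it is
empty. Thus $xv=xv'$, and no pair separates $x$ from $A$.

On the other hand, the homomorphism $S\Gamma\to S$ that adds up coefficients sends
each entry of $A$ to $0$ and sends $x$ to $r\neq0$. Hence $x\notin\row(A)$, and
(E1) fails.
\end{proof}
\end{theorem}

Unless $S$ is a ring, there are no further exact semirings of the form $SN$.

\begin{theorem}
\label{thm_uncontracted}
Let $S$ be a semiring that is not a ring, and let $N$ be a semigroup. Then $SN$ is
exact if and only if $S$ is exact, $N$ is a group, and either $N$ is locally finite
or $S$ is zerosumfree.
\begin{proof}
By Theorem~\ref{thm_group} we need only show that if $SN$ is exact then $N$ is a
group. In that case $N^0$ is admissible by Theorem~\ref{thm_necessary}. If
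$g,h\in N$ then $hb=\theta$ implies $b=\theta$, and hence $gb=\theta$. So (A3)
gives $g\in Nh$, and dually $g\in hN$. A semigroup with $Nh=hN=N$ for all $h$ is a
group.
\end{proof}
\end{theorem}

\begin{example}
\upshape
For $k\geq1$ the semiring $\T\mathbb Z^k=\T[t_1^{\pm1},\dotsc,t_k^{\pm1}]$ of
formal tropical Laurent polynomials is exact, while the polynomial semiring
$\T[t_1,\dotsc,t_k]$ is not. The semiring $\B\Gamma$ of finite subsets of any group
$\Gamma$ is exact. By \cite[Theorem~7.1]{WJK}, it follows that two matrices over
$\T\mathbb Z^k$ or $\B\Gamma$ are related by Green's relation $\mathcal D$ if and
only if their column spaces are isomorphic.
\end{example}

Wilding's question concerns the \textit{power semiring} $\mathcal P(N)$ of all
subsets of a monoid $N$, under union and elementwise product. For infinite $N$
this is larger than $\B N$, but the proof of (A2) above adapts to it.

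\begin{theorem}
\label{thm_power}
Let $N$ be a monoid. Then $\mathcal P(N)$ is exact if and only if $N$ is a group.
\begin{proof}
That $\mathcal P(N)$ is exact when $N$ is a group is proved in
\cite[Section~6]{WJK} (see also \cite{Wilding}). Conversely, let $\mathcal P(N)$ be
exact, and suppose that $ya=za=g$ with $y\neq z$. Put
\begin{equation}
A=\begin{bmatrix}\{a\}&\{1\}&\{1\}\end{bmatrix},\qquad
x=\begin{bmatrix}\{g\}&\{y\}&\{z\}\end{bmatrix},
\end{equation}
and let $Av=Av'$ with $v_2=v'_2$ and $v_3=v'_3$. Each element of $gv_1$ can be
written as $yh=zh$ with $h\in av_1\subseteq av'_1\cup v_2\cup v_3$, so it belongs to
$gv'_1\cup yv_2\cup zv_3=xv'$. Hence $xv\subseteq xv'$, and by symmetry $xv=xv'$.
By Proposition~\ref{prop_agree} there is some $U\subseteq N$ with $Ua=\{g\}$,
$U\subseteq\{y\}$ and $U\subseteq\{z\}$. This is impossible, so $N$ is right
cancellative. Dually, $N$ is left cancellative.

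Now let $h\in N$. Then $hv=hv'$ implies $v=v'$ for all $v,v'\subseteq N$, so no
pair separates $\{1\}$ from the $1\times1$ matrix $\{h\}$. By (E1) we have
$\{1\}=Uh$ for some $U\subseteq N$. Thus every element of $N$ has a left inverse,
and $N$ is a group.
\end{proof}
\end{theorem}

\section{Semigroups that preserve exactness}
\label{sec_universal}
Taking $\Gamma=\mathbb Z$ in Theorem~\ref{thm_group} shows that the exact
zerosumfree semirings are the only semirings $S$ for which $S[M]$ is exact for all
admissible $M$. The other alternative in Theorem~\ref{thm_sufficient} is optimal in
the same sense.

\begin{theorem}
\label{thm_universal}
Let $M$ be a semigroup with zero. Then $S[M]$ is exact for every exact semiring $S$
if and only if $M$ is admissible and has finite components.
\begin{proof}
Sufficiency is part of Theorem~\ref{thm_sufficient}. If $\B[M]$ is exact then $M$
is admissible by Theorem~\ref{thm_necessary}. So suppose that $M$ is admissible and
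does not have finite components. We will find an exact ring $R$ for which $R[M]$ is
not exact. The opposite of an exact ring is exact, so we may assume that some graph
$C(F)$ has an infinite component.

By cancellation every vertex of $C(F)$ has finite degree, so K\"onig's lemma gives
an infinite path of distinct vertices $g_0,g_1,\dotsc$. For each $n$ there is some
$\alpha\in F$ with $g_{n+1}=g_n\alpha$ or $g_n=g_{n+1}\alpha$. By \eqref{eq_ell}
we have $g_n=g_n\ell(\alpha)$ in the first case and $g_{n+1}=g_{n+1}\ell(\alpha)$
in the second. We can therefore write
\begin{equation}
g_n=y_n\alpha_n,\qquad g_{n+1}=y_n\beta_n,
\end{equation}
with $y_n\in\nz$, in such a way that the pairs $\pi_n=(\alpha_n,\beta_n)$ range
over a finite set $\Pi$.

Let $W$ be a vector space with basis $b_0,b_1,\dotsc$ over any field, and let $R$
be its ring of endomorphisms. This ring is exact. Indeed, a matrix $A$ over $R$ is
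a linear map $W^n\to W^m$, so $ADA=A$ for some matrix $D$ over $R$. If
$x\notin\row(A)$ then $x(I-DA)\neq0$, so a suitable column of $I-DA$ and the zero
vector separate $x$ from $A$. Condition (E2) follows in the same way from the rows
of $I-AD$.

For $\pi\in\Pi$ define $p_\pi,q_\pi\in R$ by $q_\pi b_0=0$ and
\begin{equation}
p_\pi b_n=q_\pi b_{n+1}=
\begin{cases}b_n&\text{if $\pi_n=\pi$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $\varepsilon_n\in R$ send $b_n$ to $b_0$ and all other basis vectors to $0$.
Let $A$ be the column vector over $R[M]$ with entries
$A_\pi=p_\pi\alpha-q_\pi\beta$, for $\pi=(\alpha,\beta)\in\Pi$, and let
$x=\varepsilon_0g_0$.

We first show that no pair separates $x$ from $A$. As $R[M]$ is a ring, it is
enough to show that $Av=0$ implies $xv=0$. We have
\begin{equation}
(\varepsilon_ny_n)A_{\pi_n}=\varepsilon_ng_n-\varepsilon_{n+1}g_{n+1},
\end{equation}
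so if $Av=0$ then $xv=(\varepsilon_ng_n)v$ for all $n$. Fix $h\in\nz$. By
cancellation, for each $a$ in the finite support of $v$ there is at most one $n$
with $g_na=h$. Hence the coefficient of $h$ in $(\varepsilon_ng_n)v$ is $0$ for
large $n$, and it follows that $xv=0$.

To see that $x\notin\row(A)$, consider the additive map $\lambda\colon R[M]\to W$
given by $\lambda(f)=\sum_nf(g_n)b_n$. For $r\in R$, $y\in\nz$ and
$\pi=(\alpha,\beta)\in\Pi$ we have
\begin{equation}
\lambda\bigl((ry)A_\pi\bigr)=
r\Bigl(\sum_{n:\ \pi_n=\pi,\ g_n=y\alpha}b_n
\ -\sum_{n:\ \pi_n=\pi,\ g_{n+1}=y\beta}b_n\Bigr).
\end{equation}
If $\pi_n=\pi$ then, by cancellation, each of the conditions $g_n=y\alpha$ and
$g_{n+1}=y\beta$ is equivalent to $y=y_n$. The two sums are therefore equal, and
$\lambda$ vanishes on $\row(A)$. Since $\lambda(x)=b_0\neq0$, condition (E1) fails
for $R[M]$.
\end{proof}
\end{theorem}

In view of Theorem~\ref{thm_group}, one might expect that over a semiring other
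than a ring the hypotheses of Theorem~\ref{thm_sufficient} are necessary for each
individual pair $(S,M)$. This is false.

\begin{example}
\label{ex_interval}
\upshape
Let $M=\{t^a:a\in\mathbb R,\ 0\leq a\leq1\}\cup\{\theta\}$, where $t^at^b$ is
$t^{a+b}$ if $a+b\leq1$ and is $\theta$ otherwise. This monoid is admissible, by
Proposition~\ref{prop_delta} with $\delta=t^1$. Choose $a,b\in(0,\frac12)$ with
$a/b$ irrational. Starting from the exponent $0$, add $a$ whenever the result is at
most $1$, and subtract $b$ otherwise. No exponent is repeated, so
$C(\{t^a,t^b\})$ has an infinite component.

Nevertheless $K[M]$ is exact for every field $K$. Any combination of positive
powers of $t$ is nilpotent, so each non-zero element of $K[M]$ is a unit multiple of
some $t^a$. In a non-zero matrix some entry therefore divides all the others, and
invertible row and column operations reduce the matrix to diagonal form. Neither
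these operations nor the addition of zero rows affects (E1), so let $A$ be diagonal
with at least as many rows as columns. If $x\notin\row(A)$ then some $x_j$ is a unit
multiple of $t^b$, say, while $A_{jj}$ is a multiple of some $t^a$ with $a>b$ or is
$0$. The vector $v$ with $t^{1-b}$ in position $j$ and $0$ elsewhere has $Av=0$ and
$xv\neq0$. This gives (E1), and (E2) follows by commutativity.

Now $S=\B\times K$ is neither a ring nor zerosumfree, and $M$ does not have finite
components, yet $S[M]\cong\B[M]\times K[M]$ is exact. If instead $S=\B\times R$,
with $R$ as in the proof of Theorem~\ref{thm_universal}, then $S$ is exact and
$S[M]$ is not.
\end{example}

\section{Remarks and open questions}
\label{sec_remarks}
Our results decide the exactness of every group semiring, of every semigroup
semiring $SN$ over a semiring other than a ring, and of every contracted semigroup
semiring over a zerosumfree semiring, in terms of the exactness of the coefficients.
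They do not decide the exactness of $S[M]$ for all pairs $(S,M)$, and two cases
remain.

The first is that in which $V(S)\neq\{0\}$ and $M$ is admissible, but is not a
group with zero and does not have finite components. Example~\ref{ex_interval} shows
that the answer then depends on finer properties of $S$ than those used here. It
would be interesting to know which admissible semigroups have exact contracted
algebras over all fields.

The second is that in which $S$ is a ring and $M$ is not $0$-cancellative. Here
admissibility is no longer necessary: if $N$ is the two-element semilattice and $K$
is a field then $KN\cong K\times K$ is exact. This case contains the classical
problem of recognising the finite semigroups with quasi-Frobenius algebras
\cite{Novikov,Wenger}, and different methods seem to be needed for it.

\end{document}
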